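# Record Statistics for a Growing Number of Random Walks: Gumbel, Gaussian and Poisson Regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the statistics of the number of records $R_{n,N}$ set by the maximum of $N$ independent symmetric random walks of $n$ steps, when $N$ and $n$ diverge together. Taking $n\to\infty$ first, Wergen, Majumdar and Schehr found the mean $2\sqrt{n\log N}$ for jumps of finite variance and conjectured Gumbel fluctuations. For log-concave jump densities we obtain the large-$N$ mean uniformly in $n$. For Gaussian jumps it is $\sum_{m\le n}\sqrt{1-N^{-1/m}}$. We prove the Gumbel law for $\log N\ll n^{1/3}$, for every symmetric density with an exponential moment, and show that this range is sharp. For log-concave jumps the limit is an explicit Gumbel–Gaussian convolution when $\log N$ is of order $n^{1/3}$, and it is Gaussian for $n^{1/3}\ll\log N\ll n$. For Gaussian jumps we treat all larger $N$ too. The fluctuations stay Gaussian until $\log N=n(\log n-\log\log n+O(1))$, where the number of steps without a record becomes Poisson.

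## I. Introduction

A time series sets a record whenever it rises above its entire past. Records are counted in climatology, sports, evolutionary biology and finance, and solvable models provide the baseline for such data [1, 2].

For $n$ independent entries with a common continuous law, the record number has mean close to $\log n$ and Gaussian fluctuations. For a random walk with symmetric continuous jumps, Majumdar and Ziff showed that its law does not depend on the jump distribution and is half-Gaussian on the scale $\sqrt n$ [3].

Wergen, Majumdar and Schehr [4] considered the record number $R_{n,N}$ of the maximum of $N$ independent walks. For jumps of finite variance they derived $\langle R_{n,N}\rangle\approx2\sqrt{n\log N}$ by sending $n\to\infty$ and afterwards $N\to\infty$. They conjectured that $R_{n,N}$ fluctuates like the highest position reached, and therefore obeys a Gumbel law. These are the results reported in the reviews [1, 2], and we know of no published treatment of the joint limit. They cannot hold for all large $n$ and $N$, since at most one record occurs per step.

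Related observables are better understood. The largest endpoint of a growing number of walks is studied in [5, 6], and the lead changes between two running maxima in [7]. A central limit theorem is known for records of stationary sequences with a linear trend [8]. Our decorrelation lemma adapts an idea of Dombry and Eyi-Minko [9]: a maximum of independent processes decorrelates when distant times are dominated by different processes.

In this paper $N$ grows with $n$ at an arbitrary rate. For Gaussian jumps, our results on the limit law can be summarized as follows.

| Size of $\log N$ | Limit law of $R_{n,N}$ |
|---|---|
| $1\ll\log N\ll n^{1/3}$ | Gumbel |
| of order $n^{1/3}$ | Gumbel plus an independent Gaussian |
| $\gg n^{1/3}$, below the next window | Gaussian |
| $n(\log n-\log\log n+O(1))$ | $n$ minus a Poisson variable |
| above that window | equal to $n$ |

The transition at $n^{1/3}$ is specific to records. The highest position itself remains Gumbel for all $\log N\ll n$.

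Section II states the theorems. Section III treats the mean and proves the Gumbel law. Section IV establishes the transition, and Section V deals with exponentially many Gaussian walkers. We conclude in Section VI. Two technical lemmas are proved in Appendices A and B.

## II. The model and the main results

The walkers obey $x_i(m)=x_i(m-1)+\eta_i(m)$ with $x_i(0)=0$. The jumps are independent, with a symmetric density $f$. Records do not depend on the unit of length, so we fix the variance at $\sigma^2=2$. Put

$$L=\log N,\qquad Y_m=\max_{i\le N}\max_{0\le k\le m}x_i(k),\qquad \Delta_m=Y_m-Y_{m-1},\qquad \xi_m=\mathbf 1\{\Delta_m>0\}.$$

The record number is $R_n=R_{n,N}=\sum_{m=1}^n\xi_m$, and the record rate is $r_m=\langle\xi_m\rangle$. If $Y_m>0$, the walker whose running maximum equals $Y_m$ is called the *leader* at step $m$.

We call $f$ *light-tailed* if $\Lambda(\theta)=\log\langle e^{\theta\eta}\rangle$ is finite for some $\theta>0$, and we write $\Theta$ for the supremum of such $\theta$. Let $J(\theta)=\theta\Lambda'(\theta)-\Lambda(\theta)$, and define $\theta_m>0$, when it exists, by

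$$mJ(\theta_m)=L .$$

We call $f$ *log-concave* if $\log f$ is concave. Such densities are light-tailed. They include the three finite-variance examples of [4]: Gaussian, two-sided exponential and uniform.

For log-concave $f$, $\Lambda\to\infty$ as $\theta\uparrow\Theta$, because $f(x)e^{\Theta x}$ is nondecreasing if $\Theta<\infty$. The tilted density $f(x)e^{\theta x-\Lambda(\theta)}$ then concentrates on sets of vanishing $f$-probability, so its relative entropy $J(\theta)$ diverges too. Hence $\theta_m$ exists for every $m$.

**Theorem 1 (mean).** Let $N\to\infty$.

(a) If $f$ is light-tailed and $L=o(n)$, then, with Euler's constant $\gamma$,

$$\langle R_{n,N}\rangle=2\sqrt{nL}-\sqrt{n/L}\,\left[\tfrac12\log(\pi L)-\gamma+o(1)\right]+O(L).$$

(b) If $f$ is log-concave, then uniformly in $n\ge1$,

$$\langle R_{n,N}\rangle\sim\sum_{m=1}^n\sqrt{1-e^{-\Lambda(\theta_m)}} .$$

For Gaussian jumps, $e^{-\Lambda(\theta_m)}=N^{-1/m}$.

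Let $G$ and $Z$ be independent, with $P(G\le z)=\exp(-e^{-z})$ and $Z$ standard normal. Let $H$ be the first positive value taken by a single walk, called its ladder height, and put $v=\operatorname{Var}H$. For exponential jumps $v=1$. For Gaussian jumps $v=-2\zeta(1/2)/\sqrt\pi-1\approx0.648$ [10].

**Theorem 2 (Gumbel to Gaussian transition).** Let $N\to\infty$ and $L=o(n)$.

(a) If $f$ is light-tailed and $L^3/n\to0$, then

$$\sqrt{L/n}\;R_{n,N}-2L+\tfrac12\log(\pi L)\Rightarrow G .$$

(b) If $f$ is log-concave and $L^3/n\to\kappa\in(0,\infty)$, then

$$\sqrt{L/n}\,\left(R_{n,N}-\langle R_{n,N}\rangle\right)\Rightarrow G-\gamma+\sqrt{2v}\,\kappa^{1/4}Z .$$

(c) If $f$ is log-concave and $L^3/n\to\infty$, then

$$(nL)^{-1/4}\left(R_{n,N}-\langle R_{n,N}\rangle\right)\Rightarrow\sqrt{2v}\,Z .$$

(d) If $f$ is log-concave, then

$$\operatorname{Var}R_{n,N}\sim\frac{\pi^2n}{6L}+2v\sqrt{nL}.$$

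Part (a) is the law conjectured in [4], with the necessary shift $\frac12\log(\pi L)$ included. The limits in (b) and (c) are not Gumbel laws of any location or scale, since their characteristic functions decay faster than exponentially. So for log-concave $f$ and $L=o(n)$, the Gumbel law holds if and only if $L=o(n^{1/3})$.

**Theorem 3 (Gaussian to Poisson transition).** Let the jumps be Gaussian, $n\to\infty$ and $\liminf L/n>0$. Put $a=L/n-\log n+\log\log n$.

(a) If $a\to-\infty$, then $(R_{n,N}-\langle R_{n,N}\rangle)/\Sigma_{n,N}\Rightarrow Z$ for some $\Sigma_{n,N}\to\infty$.

(b) If $a\to a_0\in\mathbb R$, then $n-R_{n,N}$ converges in law to a Poisson variable of mean $e^{-a_0}/2$.

(c) If $a\to+\infty$, then $P(R_{n,N}=n)\to1$.

In the proofs $N$ is large, and $c,C$ are positive constants depending only on $f$ and on fixed parameters. The sign $\asymp$ denotes two-sided bounds with such constants.

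## III. Mean number of records

### A. Overshoots and the position of the front

Let $S_m$ be a single walk with jumps $\eta_m$ and running maximum $M_m$, and put $\bar F_m(x)=P(S_m>x)$. We often use Lévy's inequality, $P(M_m>x)\le2\bar F_m(x)$ for $x\ge0$. If $f$ is log-concave, so is $\bar F_m$ [11].

For $d\ge0$, let $T_d$ be the first time at which $S_m>d$, and let $O_d=S_{T_d}-d$ be the overshoot. Thus $H=O_0$. Let $U$ be the renewal measure of the ladder heights. Classical fluctuation theory [12] gives $\langle H\rangle=\sigma/\sqrt2=1$, $U([x,x+1])\le C$, and

$$P(H>z)=\int U(dx)P(\eta>z+x),\qquad P(O_d>z)=\int_{[0,d]}U(dx)P(H>z+d-x).$$

For light-tailed $f$ it follows that

$$\sup_{d\ge0}P(O_d>z)\le Ce^{-cz}.\tag{1}$$

Since $H$ has a density and an exponential moment, Stone's renewal theorem [13] gives $U([0,d])=d+\frac12\langle H^2\rangle+O(e^{-cd})$. By Wald's identity, $\langle O_d\rangle=U([0,d])-d$.

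Set $O_d=-d$ for $d<0$, and define $w(d)=\langle O_d\rangle-\frac12\langle H^2\rangle$. Then, for some $\beta\in(0,\Theta/2)$,

$$|w(d)|\le Ce^{-\beta d}\quad(d\in\mathbb R),\qquad \langle w(d-\eta)\rangle=w(d)\quad(d\ge0).\tag{2}$$

The second relation comes from conditioning on the first jump.

Let $m_0=\lceil L/J(\beta/2)\rceil\asymp L$. For $m\ge m_0$ we have $\theta_m\le\beta/2$ and $\theta_m\asymp\sqrt{L/m}$. Since $\Lambda(\theta)=\theta^2+O(\theta^4)$, more precisely $\theta_m=\sqrt{L/m}\,[1+O(L/m)]$. Define

$$y_m=m\Lambda'(\theta_m)-\frac{\log L}{2\theta_m}=2\sqrt{mL}-\tfrac12\sqrt{m/L}\,\log L+O(L),\tag{3}$$

and let $d_i(m)=Y_m-x_i(m)\ge0$ be the distance of walker $i$ from the current record.

**Lemma 1.** Let $f$ be light-tailed and $m\ge m_0$.

(i) Every moment of $\theta_m|Y_m-y_m|$ is bounded uniformly in $m$ and $N$. If $N\to\infty$ and $L=o(m)$, then $\theta_m(Y_m-y_m)+\frac12\log\pi\Rightarrow G$.

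(ii) We have

$$\sum_i\langle e^{-\beta d_i(m)}\rangle\le C\theta_m,\qquad \sum_{i\ne j}\langle e^{-\beta d_i(m)-\beta d_j(m)}\rangle\le C\theta_m^3 .$$

The proof is in Appendix A. The power $\theta_m^3$ says that two walkers are rarely near the record at the same time.

### B. Comparison of the record number with the maximum

Let $W_m=\sum_iw(d_i(m))$. For $m>m_0$, put $d_i'=Y_{m-1}-x_i(m)=d_i(m-1)-\eta_i(m)$ and

$$V_m=\sum_i\left[w(d_i')-w(d_i(m-1))\right].$$

Given the past, the terms of $V_m$ are independent, and by (2) they are centered. So the $V_m$ are martingale differences, and (2) and Lemma 1(ii) give $\langle V_m^2\rangle\le C\theta_{m-1}$.

Since $d_i(m)=d_i'+\Delta_m$,

$$W_m-W_{m-1}-V_m=\sum_i\left[w(d_i'+\Delta_m)-w(d_i')\right].$$

This vanishes if there is no record. If walker $i$ sets a record, then $d_i'=-\Delta_m<0$ and its term equals $1-\Delta_m$. The term of any other walker $j$ is at most $Ce^{-\beta d_j'}\le Ce^{-\beta(d_i'+d_j')}$ in absolute value. By Lemma 1(ii), therefore,

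$$\xi_m-\Delta_m=W_m-W_{m-1}-V_m+\varepsilon_m,\qquad\langle|\varepsilon_m|\rangle\le C\theta_{m-1}^3 .$$

Sum this over $m_0<m\le n$. We have $\sum_{m\ge m_0}\theta_m^3\le CL$ and $\sum_{m=m_0}^n\theta_m\le C\sqrt{nL}$. The boundary terms satisfy $\langle|W_m|\rangle\le C$, $R_{m_0}\le m_0$ and $\langle Y_{m_0}\rangle\le CL$. Hence

$$|\langle R_n\rangle-\langle Y_n\rangle|\le CL,\qquad \langle|R_n-Y_n|\rangle\le C\left[L+(nL)^{1/4}\right].\tag{4}$$

Together with (3) and Lemma 1(i), the first bound proves Theorem 1(a). The second bound is $o(\sqrt{n/L})$ when $L^3=o(n)$, which proves Theorem 2(a). It also gives

$$R_n/(2\sqrt{nL})\to1\quad\text{in probability whenever }L=o(n).\tag{5}$$

### C. The record rate for exponentially many walkers

Now let $f$ be log-concave. We show that, for every $\epsilon>0$,

$$\sup_{m\le L/\epsilon}\left|r_m-\sqrt{1-e^{-\Lambda(\theta_m)}}\right|\to0 .\tag{6}$$

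Let $Y_m^*$ be the second largest of the $N$ running maxima. Given the other walkers, the leader is a walk conditioned on $M_m>Y_m^*$. Thus

$$r_m=\langle\varphi_m(Y_m^*);\,Y_m>0\rangle,\qquad\varphi_m(x)=\frac{P_m(x)}{P(M_m>x)},\qquad P_m(x)=P(S_m=M_m>x).\tag{7}$$

Splitting a path at its maximum and using the Sparre Andersen theorem [12] gives

$$P(M_m>x)=\sum_{j=0}^mq_jP_{m-j}(x),\qquad q_j=P(M_j=0),\qquad\sum_{j\ge0}q_js^j=\frac1{\sqrt{1-s}}.\tag{8}$$

We have $P(Y_m=0)\le2^{-N}$. By Lévy's inequality, $N\bar F_m(Y_m^*)$ is tight in $(0,\infty)$. It therefore suffices to evaluate $\varphi_m(x)$ when $\bar F_m(x)\asymp1/N$. Passing to a subsequence, we may assume $L/m\to t\in[\epsilon,\infty]$.

**Case $t<\infty$.** Let $J(\theta)=t$. The estimates (A1) and (A2) of Appendix A give $x/m\to\Lambda'(\theta)$ and

$$\frac{\bar F_{m-j}(x-u)}{\bar F_m(x)}\to e^{\theta u-j\Lambda(\theta)}\quad(j,u\text{ fixed}),\qquad\frac{\bar F_{m-j}(x)}{\bar F_m(x)}\le Ce^{-cj}\quad(0\le j\le m).$$

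Condition on $S_m>x$. By the first relation and Scheffé's lemma, the last $j$ jumps converge in total variation to independent tilted jumps. By the second, the probability that $S_k\ge S_m$ for some $k<m-j$ is at most $Ce^{-cj}$.

Hence $P_m(x)/\bar F_m(x)$ tends to the probability that the tilted walk stays positive forever. This is positive, because the tilted walk has positive drift. The same limit holds with $m-j$ in place of $m$. Dominated convergence in (8) now yields

$$1/\varphi_m(x)\to\sum_jq_je^{-j\Lambda(\theta)}=\left(1-e^{-\Lambda(\theta)}\right)^{-1/2}.$$

**Case $t=\infty$.** We have $1-\varphi_m(x)\le2\bar F_{m-1}(x)/\bar F_m(x)$, and we may assume the numerator is nonzero. The function $g=-\log\bar F_{m-1}$ is convex, with $g(0)=\log2$ and $g(x)\ge L-C\gg m$. With $\alpha=(g(x)-\log2)/x$, convexity gives

$$\frac{\bar F_m(x)}{\bar F_{m-1}(x)}\ge\int_0^xe^{\alpha u}f(u)\,du .$$

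The Chernoff bound $\theta x\le g(x)+m\Lambda(\theta)$ shows that $\liminf\alpha\ge\Theta$. Also $P(\eta>x)\le2\bar F_m(x)\to0$. By Fatou's lemma the integral diverges, so $\varphi_m(x)\to1$. This proves (6).

Theorem 1(b) follows along subsequences. If $L/n\ge\epsilon$, use (6), where the square root is bounded below. If $L/n\to0$, both sides are asymptotic to $2\sqrt{nL}$. ∎

## IV. The distribution of the number of records for $\log N\ll n$

Throughout this section $f$ is log-concave and $L=o(n)$.

### A. An exact decomposition

Let $\omega_m$ be the entire trajectory, past and future, of the leader at step $m$. Let $h_m$ be the amount by which this walker will exceed its own running maximum the next time it does so. If $Y_m=0$, put $\omega_m=\emptyset$ and $h_m=0$. Let $\chi_m=\mathbf 1\{\omega_m\ne\omega_{m-1}\}$ indicate a change of leader.

Without a record, $h_m=h_{m-1}$. At a record by the same leader, $\Delta_m=h_{m-1}$. So in all cases

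$$\Delta_m+h_m-h_{m-1}=\xi_mh_m+\chi_m(\Delta_m-h_{m-1}).$$

Let $H_1,H_2,\dots$ be the values of $h_m$ at the successive records after step $m_0$, and put $R'=R_n-R_{m_0}$. Summing over $m_0<m\le n$ gives

$$R_n=Y_n-\sum_{k=1}^{R'}(H_k-1)+D,\tag{9}$$

where

$$D=R_{m_0}-Y_{m_0}+h_n-h_{m_0}-\sum_{m_0<m\le n}\chi_m(\Delta_m-h_{m-1}).$$

The $H_k$ are exactly independent copies of $H$. To see this, attach to every pair $(i,m)$ an independent walk stopped at $T_0$. Let walker $i$ follow this piece from step $m$ if $m=0$ or if it reaches a new personal maximum at step $m$. This constructs $N$ independent walks.

Whether step $m$ is a record, and which walker $i$ sets it, depends only on pieces with time index below $m$. In that case $h_m$ is the height of the fresh piece $(i,m)$, which proves the claim. The same construction shows that $\sum_m\xi_m(h_m-1)$ is a martingale. So the sum in (9) has mean zero and variance $v\langle R'\rangle\sim2v\sqrt{nL}$.

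### B. The contribution of lead changes

Cut time into consecutive blocks $B_k=\{s_k,\dots,t_k\}$. Take $B_k=\{k\}$ for $k\le m_0$, and $|B_k|=\lceil s_k/L\rceil$ afterwards. Then

$$s_{k+1}+L\ge(1+c/L)(s_k+L),\tag{10}$$

so at most $CL\log(n/L)$ blocks meet $[1,n]$.

**Lemma 2.** Let $f$ be log-concave.

(i) Every moment of the number $\nu_k$ of distinct leaders during $B_k$ is bounded uniformly in $k$ and $N$.

(ii) Let $\mathcal I,\mathcal J$ be finite sets of block indices at distance at least $\rho$, where $1\le\rho\le L$. Suppose that the event $E$ is determined by the $\omega_m$ in the blocks of $\mathcal I$, and $E'$ by those in the blocks of $\mathcal J$. Then

$$|P(E\cap E')-P(E)P(E')|\le C(|\mathcal I|+|\mathcal J|)^2e^{-c\rho}.$$

The proof is in Appendix B.

For $k>m_0$, let $X_k$ be the sum of $\chi_m(\Delta_m-h_{m-1})$ over $m\in B_k\cap[1,n]$, and put $\ell=|B_k|+1$. If walker $i$ takes the lead $K_i$ times during $B_k$, then

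$$|X_k|\le\nu_k\cdot\max_iK_i\cdot\max_{m\in B_k}(\Delta_m+h_{m-1}).$$

Given the past, $h_m$ is an overshoot, so it obeys (1). Lemma 1(ii) gives $P(\Delta_m>z)\le e^{-\beta z}\sum_i\langle e^{-\beta d_i'}\rangle\le Ce^{-\beta z}$. Hence every $p$-norm of the last factor is $O(\log\ell)$.

To bound $K_i$, condition on the other walkers. Suppose that $i$ takes the lead at step $m$. To take it again at step $m+j$, it must cross a prescribed level for the first time exactly at that step. The level is the running maximum of the others at step $m+j-1$. By (A4), this has probability at most $C/j$.

So after each takeover, the expected number of further takeovers in $B_k$ is at most $C\log\ell$. Markov's inequality and the strong Markov property give

$$P(K_i>1+Cj\log\ell)\le2^{-j}P(K_i\ge1),\qquad j=1,2,\dots$$

Since $\sum_iP(K_i\ge1)\le\langle\nu_k\rangle\le C$, every $p$-norm of $\max_iK_i$ is $O(\log\ell)$. Hölder's inequality now gives $\|X_k\|_4\le C\log^2(n/L)$.

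Davydov's inequality [14] states that $|\operatorname{Cov}(X,X')|\le C\alpha^{1/2}\|X\|_4\|X'\|_4$, where $\alpha$ bounds $|P(E\cap E')-P(E)P(E')|$ over events determined by $X$ and by $X'$. The variable $X_k$ depends only on the leaders in $B_{k-1}\cup B_k$. So Lemma 2(ii) gives

$$|\operatorname{Cov}(X_k,X_l)|\le C\log^4(n/L)\,e^{-c\min(|k-l|,L)}.$$

The same argument applied to the $\xi_m$ gives $\operatorname{Var}R_{m_0}\le CL$. The variables $Y_{m_0}$, $h_n$ and $h_{m_0}$ have bounded variance. Therefore

$$\operatorname{Var}D\le CL\log^5(n/L)=o(\sqrt{nL})\qquad\text{if }L\ge n^{1/4}.\tag{11}$$

If $L<n^{1/4}$, the triangle inequality gives $\|D\|_2\le CL\log^3n=o(\sqrt{n/L})$. In that range $Y_n$ dominates the variance of (9), and Theorem 2(d) follows from Lemma 1(i).

### C. The limit laws

Assume $L\ge n^{1/4}$, and put $\bar R=2\sqrt{nL}$ and

$$G_n=\sqrt{L/n}\,(Y_n-\langle Y_n\rangle),\qquad Z_n=-(v\bar R)^{-1/2}\sum_{k\le R'}(H_k-1).$$

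Lemma 1(i) gives $G_n\Rightarrow G-\gamma$. By (5) and Kolmogorov's maximal inequality, replacing $R'$ by $\bar R$ changes $Z_n$ by $o(1)$ in probability. Hence $Z_n\Rightarrow Z$.

To prove independence, fix $\epsilon\in(0,1)$ and keep only the terms with $k\le(1-\epsilon)\bar R$. The discarded part has variance $\epsilon+o(1)$. By (5), the number of records between steps $m_0$ and $(1-\epsilon)n$ is asymptotic to $\sqrt{1-\epsilon}\,\bar R$. So, with probability tending to one, the retained sum equals a function of the $\omega_m$ with $m\le(1-\epsilon)n$.

These steps lie at least $c\epsilon L$ blocks before step $n$, and $G_n$ is a function of $\omega_n$. Lemma 2(ii) bounds the dependence by $Cn^2e^{-c\epsilon L}\to0$. Letting $\epsilon\to0$ gives $(G_n,Z_n)\Rightarrow(G-\gamma,Z)$.

By (9) and (11),

$$R_n-\langle R_n\rangle=\sqrt{n/L}\;G_n+\sqrt{2v}\,(nL)^{1/4}\left[Z_n+o(1)\right],$$

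where the $o(1)$ is in mean square. The ratio of the two coefficients is $\sqrt{2v}\,(L^3/n)^{1/4}$. This proves Theorem 2(b) and (c).

The second moments of $G_n$ and $Z_n$ converge to $\pi^2/6$ and $1$, which are those of their limits. So $G_nZ_n$ is uniformly integrable and $\langle G_nZ_n\rangle\to0$. This proves (d). ∎

## V. The distribution of the number of records for exponentially many Gaussian walkers

Let $t=L/n$ be bounded below and put $\lambda=\lceil\log^2n\rceil$. Define $b_m$ by $N\bar F_m(b_m)=\lambda$. Then $b_m=z\sqrt{2m}$ with $z^2/2=L-O(\log L)$, and $P(Y_m\le b_m)\le e^{-\lambda}$.

The blocks that meet $[1,n]$ now have bounded length, so Lemma 2 applies with distances measured in steps. By passing to subsequences, we need only consider two ranges of $t$.

### A. The range $t\le\sqrt{\log n}$

We first bound the variance from below. Let $\psi(S)$ be the expected change of the record number when a walker with trajectory $S$ is added to $N-1$ independent walkers. Projecting $R_n$ onto sums of one-walker functions (Hoeffding's projection) gives $\operatorname{Var}R_n\ge N\operatorname{Var}\psi$. The added walker matters only if it leads at some step, so $|\langle\psi\rangle|\le n^2/N$. Thus

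$$\operatorname{Var}R_n\ge NP(\psi\le-1)-n^4/N.\tag{12}$$

We construct trajectories with a single high spike, which suppresses records of the other walkers. Let $u=(\log n)^{1/3}$, so that $u\gg\sqrt t$ and $u\gg\log\lambda$. Define $b_m'$ by $N\bar F_m(b_m')=\lambda^3$. By (B1) of Appendix B, $0<b_m-b_m'\le C\log\lambda$. For $n/2\le m\le3n/4$, let

$$\Gamma_m=\{S_m>b_m',\ \ S_k\le b_k\text{ for }1\le k\le n,\ \ \eta_m-\eta_{m+1}\le u\}.$$

The first condition has probability $\lambda^3/N$. We subtract from it the probability of violating the other two.

- Steps with $|k-m|\le\lambda$ remove at most $(2\lambda+1)\lambda/N$.
- The remaining steps remove $o(1/N)$, by (B3) with $\lambda^3$ in place of $\lambda$.
- The last condition removes $o(\lambda^3/N)$. Indeed, given $S_m$, the variable $\eta_m-\eta_{m+1}$ has variance at most $4$ and mean $S_m/m$. Given $S_m>b_m'$, this mean is $O(\sqrt t)$ in probability.

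Hence $NP(\Gamma_m)\ge1$.

Now raise $S_m$ by $2u$ and leave all other positions unchanged. On $\Gamma_m$ this multiplies the path density by $\exp[-u(\eta_m-\eta_{m+1})-2u^2]\ge e^{-3u^2}$. On the image $\Gamma_m'$ we have $S_m>b_m+u$, while $S_k\le b_k$ for $k\ne m$. So the sets $\Gamma_m'$ are disjoint, and $NP(\Gamma_m')\ge e^{-3u^2}$.

Add a trajectory from $\Gamma_m'$ to the other walkers. Except with probability $ne^{-\lambda/2}$, their running maximum exceeds $b_k$ for all $1\le k\le n$. The addition can then create a record only at step $m$.

For fixed $j$ we have $b_{m+j}-b_m\le Cj\sqrt t\ll u$. So by (B1), with probability tending to one the others stay below $b_m+u$ up to step $m+j$. Their records at steps $m+1,\dots,m+j$ are then lost. By (6), each of these steps has record rate at least some $c>0$. Hence $\psi\le1-cj+o(1)\le-1$ on $\Gamma_m'$ for a suitable fixed $j$. Now (12) gives

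$$\operatorname{Var}R_n\ge cn\,e^{-3u^2}=n^{1-o(1)}.$$

We finish with Bernstein's blocking argument. Divide $[1,n]$ into long intervals of length $\lfloor n^{1/3}\rfloor$, separated by gaps of length $\lambda$. Lemma 2(ii) gives $|\operatorname{Cov}(\xi_k,\xi_m)|\le Ce^{-c|k-m|}$. So the number of records in the gaps has variance $O(n^{2/3}\lambda)$, which is negligible.

By the same lemma, the joint characteristic function of the counts in the long intervals factorizes up to an error $O(n^3e^{-c\lambda})\to0$. Their variances add up to $(1+o(1))\operatorname{Var}R_n$. Each count is at most $n^{1/3}=o(\sqrt{\operatorname{Var}R_n})$, so Lindeberg's theorem applies. This proves Theorem 3(a) in this range, with $\Sigma_{n,N}^2=\operatorname{Var}R_n$.

### B. The range $t>\sqrt{\log n}$

Put $p_m=1-r_m$, $\bar p_m=e^{-z^2/(2m)}$ and $\mu=\sum_{m\le n}p_m=n-\langle R_n\rangle$. Since $e^{y^2/2}P(Z>y)$ is decreasing,

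$$\bar F_{k-1}(x)\le e^{-x^2/(4k^2)}\bar F_k(x)\le\bar p_m\bar F_k(x)\qquad(k\le m,\ x\ge b_m).\tag{13}$$

We have $P(Y_m^*\le b_m)\le C\lambda e^{-\lambda}$, and $1-\varphi_m(x)\le2\bar p_m$ for $x\ge b_m$. So (7) gives $p_m\le2\bar p_m+C\lambda e^{-\lambda}$. If $t>2\log n$, this gives $\mu\to0$, in agreement with Theorem 3(c). From now on let $t\le2\log n$.

Take $n/2<m\le n$ and $\bar F_m(x)\asymp1/N$, so that $x^2/(4m)=L+O(\log n)$. We have $\bar F_k-\sum_{j<k}\bar F_j\le P_k\le\bar F_k$ and $q_1=\frac12$. Equations (8) and (13) therefore give

$$1-\varphi_m(x)\sim\frac{\bar F_{m-1}(x)}{2\bar F_m(x)}\sim\tfrac12e^{-L/m}\sim\tfrac12\bar p_m .$$

By bounded convergence, $p_m\sim\frac12e^{-L/m}$ uniformly in these $m$. The steps $m\le n/2$ contribute only $O(ne^{-2t})$ to $\mu$. Thus

$$\mu\sim\frac12\sum_{m\le n}\bar p_m\sim\frac n{2t}e^{-t}=\frac{\log n}{2t}\,e^{-a}.\tag{14}$$

Next we show that steps without a record do not cluster. If $\xi_m=0$ and $Y_m>b_m$, some trajectory lies in $E_m=\{M_{m-1}>b_m\}$. By (13) and the Gaussian tail,

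$$NP(M_{m-1}>b_m+y)\le2\lambda\bar p_me^{-c\sqrt t\,y}\qquad(y\ge0).$$

Let $m<m+j\le n$ and $y=(b_{m+j}-b_m)/2\ge cj\sqrt t$. A trajectory in $E_m\cap E_{m+j}$ either has $M_{m-1}>b_m+y$, or rises by more than $y$ within the $j$ steps after $m-1$. The rise is independent of $E_m$ and has probability at most $e^{-y^2/(4j)}\le e^{-ct}$. Adding the case of two different trajectories, we get

$$P(\xi_m=\xi_{m+j}=0)\le C\lambda^2\bar p_me^{-ct}+2e^{-\lambda}.\tag{15}$$

The Chen–Stein bound [15] states that the total variation distance between $n-R_n$ and a Poisson variable of mean $\mu$ is at most $(\delta_1+\delta_2)\min(1,1/\mu)+\delta_3$, where

$$\delta_1=\sum_{|k-m|\le\lambda}p_kp_m,\qquad\delta_2=\sum_{0<|k-m|\le\lambda}P(\xi_k=\xi_m=0),$$

$$\delta_3=\sum_m\Big\langle\big|P\left(\xi_m=0\mid\xi_k,\ |k-m|>\lambda\right)-p_m\big|\Big\rangle ,$$

and all indices lie in $[1,n]$. By (14) and (15), $\delta_1+\delta_2\le C\lambda^3e^{-ct}\mu+o(1)$, and $\lambda^3e^{-ct}\to0$. By Lemma 2(ii), $\delta_3\le Cn^3e^{-c\lambda}\to0$.

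So the distance tends to zero. With (14), this proves Theorem 3(b) and (c), and also (a) with $\Sigma_{n,N}^2=\mu$. ∎

## VI. Conclusion

The record number of many light-tailed walkers has two sources of randomness. One is the height of the last record, which gives Gumbel fluctuations of size $\sqrt{n/\log N}$. The other is the irregular spacing of the record values, which gives Gaussian fluctuations of size $(n\log N)^{1/4}$. The two are comparable when $\log N$ is of order $n^{1/3}$. The jump density enters the crossover law only through the ladder height variance $v$.

The mean $2\sqrt{n\log N}$ of [4] survives this transition and holds for all $\log N\ll n$. Beyond that, Theorem 1(b) replaces it.

Some questions are left open. Theorem 3 is proved only for Gaussian jumps, and we have no closed form for the variance when $\log N\asymp n$. We have not determined how far log-concavity can be weakened. Jumps without an exponential moment are not treated.

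## Appendix A: Proof of Lemma 1

### 1. Estimates for a single walk

Fix $\theta_*<\Theta$. The Cramér–Petrov and Bahadur–Rao theorems [16] state that, uniformly in $0<\theta\le\theta_*$,

$$\bar F_m(m\Lambda'(\theta))\sim\frac{e^{-mJ(\theta)}}{\theta\sqrt{2\pi m\Lambda''(\theta)}}\qquad\text{as }m\theta^2\to\infty.\tag{A1}$$

Together with the central limit theorem, this gives

$$\bar F_m(m\Lambda'(\theta))\asymp\frac{e^{-mJ(\theta)}}{1+\theta\sqrt m}\qquad(m\ge1,\ 0\le\theta\le\theta_*).\tag{A1$'$}$$

Let $P^\theta$ be the law of the tilted walk, and write $\Lambda=\Lambda(\theta)$. By the Berry–Esseen theorem, $P^\theta(S_k\in(x,x+1])\le C/\sqrt k$. Undoing the tilt and summing over unit intervals gives $\bar F_k(x)\le Ce^{k\Lambda-\theta x}/(\theta\sqrt k)$. Use this for $k\ge m/2$, and the Chernoff bound for smaller $k$. If $m\theta^2\ge1$, we obtain

$$\bar F_{m-j}(x)\le\frac C{\theta\sqrt m}\,e^{m\Lambda-\theta x}\,e^{-j\Lambda/2}\qquad(0\le j\le m,\ x\in\mathbb R).\tag{A2}$$

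Next let $Q_\ell^\theta(k)=P^\theta(\min_{j\le\ell}S_j\ge-k)$. As in the Wiener–Hopf factorization [12], put

$$\phi(\theta)=\sum_{\ell\ge0}s^\ell\langle e^{\theta S_\ell};S_1,\dots,S_\ell>0\rangle=\frac1{1-\langle s^{T_0}e^{\theta H}\rangle}.$$

For $se^\Lambda<1$, splitting a path at its minimum gives

$$\phi(\theta)\phi(-\theta)=\frac1{1-se^\Lambda},\qquad\sum_\ell(se^\Lambda)^\ell Q_\ell^\theta(k)\le U([0,k])\,\phi(\theta).$$

In particular $\phi(0)=(1-s)^{-1/2}$, so $1/\phi(-\theta)\le\sqrt{1-s}+\theta\langle H\rangle$. For $\theta>0$, the choice $s=e^{-2\Lambda}$ then gives $\phi(\theta)\le C/\theta$. For $\theta=0$, choose $s=1-1/(2\ell)$. Since $Q_\ell^\theta$ decreases in $\ell$,

$$Q_\ell^\theta(k)\le C(k+1)\theta\quad\text{if }\ell\theta^2\ge1,\qquad Q_\ell^0(k)\le C(k+1)/\sqrt\ell .$$

If $M_m-S_m\le k$, the last $\lfloor m/2\rfloor$ jumps, read backwards, have all partial sums at least $-k$. Given these jumps, the remaining ones bring $S_m$ into a prescribed unit interval with probability at most $C/\sqrt m$. Hence

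$$P^\theta\left(S_m\in(x,x+1],\ M_m-S_m\le k\right)\le Cm^{-1/2}\,Q^\theta_{\lfloor m/2\rfloor}(k).\tag{A3}$$

Take $\theta=0$ and decompose according to the distance from the level $d$ just before it is crossed. This gives

$$\sup_{d\ge0}P(T_d=j)\le\frac Cj\sum_{k\ge0}(k+2)P(\eta>k)\le\frac Cj.\tag{A4}$$

### 2. The maximum

Let $m\ge m_0$, $\theta=\theta_m$ and $\mathcal E(x)=e^{-\theta(x-y_m)}$. By the definitions, $Ne^{m\Lambda-\theta x}=\sqrt L\,\mathcal E(x)$. So (A2) becomes

$$N\bar F_{m-j}(x)\le Ce^{-j\Lambda/2}\mathcal E(x).\tag{A5}$$

For a lower bound, let $I(x)=\sup_h[hx-m\Lambda(h)]$. At $x=m\Lambda'(\theta)$ we have $I=L$ and $I'=\theta$, and nearby $I''=O(1/m)$. Thus, for bounded $z$,

$$I(y_m+z/\theta)=L-\tfrac12\log L+z+O(L^{-1}\log^2L).\tag{A6}$$

Since $I$ is convex and $I(0)=0$, for $0\le x\le y_m$ we have $I(x)\le(x/y_m)I(y_m)\le I(y_m)-c\theta(y_m-x)$. Then (A1$'$) gives

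$$N\bar F_m(x)\ge c\,\mathcal E(x)^c\qquad(0\le x\le y_m).\tag{A7}$$

Let $Y'\ge0$ be the running maximum at step $m$ of any fixed group of at least $N/2$ walkers. By (A7), $P(Y'\le x)\le\exp[-c\mathcal E(x)^c]$ for $0\le x\le y_m$. Hence

$$\langle\mathcal E(Y')^2\rangle\le C.\tag{A8}$$

Equation (A8) controls the lower tail of $\theta(Y_m-y_m)$. Equation (A5) and Lévy's inequality control the upper tail. This proves the moment bounds.

Now let $L=o(m)$, so that $\theta\to0$. Put $x=y_m+z/\theta$ and $h=\theta^{-1/2}$. By (A1) and (A6), both $N\bar F_m(x)$ and $N\bar F_m(x+2h)$ tend to $e^{-z}/\sqrt{4\pi}$. Reflecting the path after $T_x$ gives

$$P(M_m>x)=\bar F_m(x)+P(T_x\le m,\ S_m\ge x+2O_x).$$

The last term lies between $\bar F_m(x+2h)-P(T_x\le m,O_x>h)$ and $\bar F_m(x)$. By (A5),

$$NP(T_x\le m,O_x>h)\le N\sum_{k\le m}P(S_k>x,\eta_k>h)\le C\theta^{-2}e^{-z}\langle e^{\theta\eta};\eta>h\rangle\to0 .$$

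So $NP(M_m>x)\to e^{-z}/\sqrt\pi$, which proves (i).

### 3. Walkers near the record

Undoing the tilt in (A3) gives

$$NP\left(S_m\in(x,x+1],\ M_m-S_m\le k\right)\le C(k+1)\theta^2\mathcal E(x).$$

Sum over unit intervals and use $\theta\le\beta/2$. For $y\ge0$ we obtain

$$N\langle e^{-\beta(y-S_m)};M_m\le y\rangle\le C\theta^2\mathcal E(y),\qquad N\langle e^{-\beta(M_m-S_m)};M_m>y\rangle\le C\theta\,\mathcal E(y).\tag{A9}$$

Apply both bounds to walker 1, with $y$ the running maximum of the others. With (A8), this gives the first inequality in (ii).

For the pair $(1,2)$, we may assume, at the cost of a factor 2, that walker 2 has the smaller running maximum. Let $Y'$ be the running maximum of the other $N-2$ walkers. By the first bound in (A9), averaging over walker 2 gives a factor at most $C\theta^2\mathcal E(Y')/N$, since $\mathcal E$ decreases. Averaging next over walker 1 gives a factor at most $C\theta\mathcal E(Y')/N$. Equation (A8) completes the proof. ∎

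## Appendix B: Proof of Lemma 2

Put $\vartheta_m=\sqrt{L/(m+L)}$. Then $|B_k|\asymp\vartheta_{s_k}^{-2}$, and $\vartheta_m\asymp\theta_m$ for $m\ge m_0$. For $1\le\lambda\le\sqrt N$, define $b_m>0$ by $N\bar F_m(b_m)=\lambda$, and consider the sets of trajectories

$$A_k=\{M_{t_k}>b_{s_k}\}.$$

Except with probability $e^{-\lambda}$, we have $Y_{s_k}>b_{s_k}$. Every leader during $B_k$ then belongs to $A_k$.

### 1. One block

The Chernoff bound with parameter $\beta\vartheta_m$ gives $b_m\le CL/\vartheta_m$. The convex function $-\log\bar F_m$ increases by at least $L/2-\log2$ on $[0,b_m]$. Its slope beyond $b_m$ is therefore at least $c\vartheta_m$, that is,

$$N\bar F_m(b_m+u)\le\lambda e^{-c\vartheta_mu}\qquad(u\ge0).\tag{B1}$$

We claim that

$$NP(M_{t_k}>b_{s_k}+u)\le C\lambda^Ce^{-c\vartheta_{s_k}u}\qquad(u\ge0).\tag{B2}$$

For $k\le m_0$ this follows from (B1) and Lévy's inequality. For $k>m_0$, use (A5) and (A7) at $m=s_k$. The remaining steps of the block multiply the bound (A5) by $e^{(t_k-s_k)\Lambda(\theta_m)}\le C$. Equation (A7) gives $\mathcal E(b_m)\le C\lambda^C$. Lévy's inequality then yields (B2).

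The number of walkers in $A_k$ is binomial with mean at most $C\lambda^C$. So $P(\nu_k>z)\le e^{-\lambda}+\exp(C\lambda^C-z)$. For $1\le z\le N$, take $\lambda$ to be a small power of $z$. This proves (i).

### 2. Two blocks

We show that

$$NP(A_k\cap A_l)\le C\lambda^Ce^{-c\rho}\qquad(l-k\ge\rho,\ 1\le\rho\le L).\tag{B3}$$

By (B2), we may assume that $\rho$ exceeds a large constant. Write $j=s_l-s_k$, $\vartheta=\vartheta_{s_l}$, $b=b_{s_k}$ and $b'=b_{s_l}$. By (10),

$$\vartheta^2j\ge L\left[1-(1+c/L)^{-\rho}\right]\ge c\rho .$$

In particular $|B_l|\le Cj$, so $t_l-t_k\le Cj$.

Let $u=\delta\vartheta j$ with a small constant $\delta>0$. By (A1$'$), $\bar F_j(2u)\ge ce^{-C\delta^2\vartheta^2j}$. By independence of the increments and (B1),

$$\bar F_{s_k}(b'-u)\,\bar F_j(2u)\le\bar F_{s_l}(b'+u)\le(\lambda/N)\,e^{-c\delta\vartheta^2j}.$$

For small $\delta$ and large $\rho$, this forces $\bar F_{s_k}(b'-u)<\lambda/N$. Hence $b'\ge b+u$.

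A trajectory in $A_k\cap A_l$ must therefore either have $M_{t_k}>b+u/2$, or rise by more than $u/2$ above $S_{t_k}$ by step $t_l$. The first event is bounded by (B2), since $\vartheta_{s_k}u\ge\delta\vartheta^2j$. The second is independent of $A_k$. By the Chernoff bound with a small multiple of $\vartheta$ as parameter, its probability is at most $Ce^{-c\vartheta^2j}$. This proves (B3).

### 3. Decoupling

Take $\lambda=\rho$, which is allowed because $L\le\sqrt N$. Put $K=|\mathcal I|+|\mathcal J|$, $A=\bigcup_{k\in\mathcal I}A_k$ and $A'=\bigcup_{l\in\mathcal J}A_l$. By (B3), outside an event of probability $CK^2e^{-c\rho}$, no walker lies in $A\cap A'$, and $Y_{s_k}>b_{s_k}$ for all $k\in\mathcal I\cup\mathcal J$.

Up to this error, $E$ is determined by the unordered collection of trajectories in $A$, and $E'$ by the collection in $A'\setminus A$. Replace the binomial number of walkers in $A\cup A'$ by a Poisson number with the same mean. This changes the joint law in total variation by at most

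$$NP(A\cup A')^2\le CK^2\rho^C/N\le CK^2e^{-c\rho}.$$

After the replacement, the two collections are restrictions of a Poisson process to disjoint sets, so they are independent. This proves (ii). ∎
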